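\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\non}{\mathtt{non}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\cof}{\mathtt{cof}}
\newcommand{\ctble}{\mathtt{ctble}}
\newcommand{\nul}{\mathtt{null}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\rest}{{\restriction}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{example}[maintheorem]{Example}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[maintheorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\title{Duality restored}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
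For projective $\sigma$-ideals, a Boolean combination of inequalities between the invariants $\add$, $\cov$, $\non$, $\cof$ is provable from $\fc<\aleph_\omega$ and large enough additivities exactly when its dual is. For two arbitrary projective invariants, ZFC proves an inequality exactly when it proves the uncountable versions of the dual inequality, up to a correction from cardinal arithmetic. The proofs use neither forcing nor large cardinals.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Cardinal invariants of the continuum come in dual pairs \cite{B}. For a $\sigma$-ideal $I$, the operation $\fx\mapsto\fx^\perp$ exchanges $\cov(I)$ with $\non(I)$ and $\add(I)$ with $\cof(I)$. According to the duality heuristic, $\fx\leq\fy$ should be provable if and only if $\fy^\perp\leq\fx^\perp$ is. A proof by a Galois--Tukey morphism can simply be read backwards \cite{V, Bl}. The problem is to say something when nothing is known about the form of the proof. Zapletal \cite{Z1} showed that the heuristic is not literally true, and that it is nearly true for two particular choices of $\fx$. He asked for theorems about other invariants, and for a general theorem in which the implication goes both ways \cite[Questions 0.5 and 0.4]{Z1}.

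The main result of this paper is such a theorem. If $\phi$ is a Boolean combination of inequalities, let $\phi^\perp$ be obtained by replacing each $\fx\leq\fy$ in it with $\fy^\perp\leq\fx^\perp$.

\begin{maintheorem}\label{principle}
Let $\phi$ be a Boolean combination of inequalities between the invariants $\add,\cov,\non,\cof$ of finitely many projective $\sigma$-ideals. Let $T_n$ be the theory
\[
\text{\rm ZFC}+\fc<\aleph_\omega+\text{``each of these ideals has additivity greater than $\aleph_n$''.}
\]
Then $\phi$ is provable in some $T_n$ if and only if $\phi^\perp$ is provable in some $T_n$.
\end{maintheorem}

A $\sigma$-ideal is \emph{projective} if it has a base consisting of the sections $U_y$ of a lightface projective set $U\subset\R^2$. Ideals are assumed to be, provably, proper and to contain all singletons. The theorem applies in particular to the whole of Cicho\'n's diagram: the orderings of its ten entries that are consistent with every $T_n$ form a set closed under duality.

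The other results are best stated in the language of relations. Given a relation $A$, read $x\mathrel{A}y$ as ``the answer $y$ solves the problem $x$''. Let $\|A\|$ be the least size of a set containing a solution to every problem, and let $x\mathrel{A^\perp}y$ mean $\lnot(y\mathrel{A}x)$. A \emph{projective invariant} is $\fx=\|A\|$ for a specified lightface projective relation $A$ on the reals, and its dual is $\fx^\perp=\|A^\perp\|$. Both are assumed to be provably uncountable. The relations $x\in U_y$ and $U_x\subset U_y$ give the four invariants of an ideal.

For an infinite cardinal $\mu$, let $\fx_\mu$ be the least size of a set $D$ such that any $\mu$ many problems have a \emph{common} solution in $D$, or $\infty$ if there is no such set. For example, $\mathfrak r_{\aleph_0}$ is the familiar $\mathfrak r_\sigma$, and $\non(I)_\mu$ is the least size of a set not covered by $\mu$ many sets in $I$. Call $\fx$ \emph{$\mu$-stable} if $\fx_\mu=\fx$.

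Let $\cf[\lambda]^\mu$ be the cofinality of $[\lambda]^{\leq\mu}$ under inclusion. A regular uncountable cardinal $\lambda$ is \emph{good} if $\cf[\lambda]^\mu\leq\lambda$ for all infinite $\mu\leq\lambda$. The cardinals $\aleph_1,\aleph_2,\dots$ below $\aleph_\omega$ are good. If $0^\#$ does not exist then, by the covering lemma, so are all regular uncountable cardinals. Theorem~\ref{principle} holds because the dual of a model can be found inside it:

\begin{maintheorem}\label{reversal}
Let $\theta_1<\dots<\theta_k$ be good cardinals. Suppose that finitely many $\theta_k$-stable projective invariants take the good values $\kappa_1>\dots>\kappa_k$. Then there is an inner model $N$ of ZFC, with the same cardinals $\leq\theta_k$, such that for each of these invariants $\fx$,
\[
\fx=\kappa_i\quad\text{implies}\quad N\models\fx^\perp=\theta_i .
\]
Moreover $H(\theta_1)^N\prec H(\theta_1)$, and in $N$ the continuum is $\theta_k$ and each $\fx^\perp$ is $\rho$-stable for every infinite $\rho<\theta_1$.
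\end{maintheorem}

Consequently Theorem~\ref{principle} extends to all projective invariants, with stability in place of additivity. For a single inequality there is also a theorem with no additional axioms, which matters for the ideals whose additivity is provably $\aleph_1$. Let $\kappa^*$ be the least cardinal $\lambda\geq\kappa$ with $\cf[\lambda]^{\aleph_1}\leq\lambda$, and put $\infty^*=\infty$. Write $\fx^\perp_\mu$ for $(\fx^\perp)_\mu$.

\begin{maintheorem}\label{equi}
For any projective invariants $\fx$ and $\fy$ the following are equivalent:
\begin{enumerate}
\item {\rm ZFC} $\vdash\fx\leq\fy$;
\item {\rm ZFC} $\vdash\fy^\perp_\mu\leq(\fx^\perp_\mu)^*$ for all uncountable cardinals $\mu$.
\end{enumerate}
\end{maintheorem}

The substantial implication here is from (1) to (2). The cardinal $\fx^\perp_\mu$, when it exists, has cofinality greater than $\mu$. So the star has no effect if $\fc<\aleph_\omega$ or if $0^\#$ does not exist. For the usual invariants the outcome is

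\begin{maintheorem}\label{ideals}
Let $\fx$ be one of the four invariants of a projective $\sigma$-ideal $J$, and let $\fy$ be any projective invariant. If {\rm ZFC} $\vdash\fx\leq\fy$ then
\[
\text{\rm ZFC}\vdash\add(J)>\aleph_1\to\fy^\perp\leq(\fx^\perp)^*.
\]
If $\fx=\cof(J)$ then the star can be omitted.
\end{maintheorem}

In particular, if ZFC proves $\cov(I)\geq\mathfrak d$ then it proves $\mathfrak b\geq\aleph_2\to\non(I)\leq\mathfrak b$. Theorem 0.6 of \cite{Z1} is this statement with $\aleph_3$ in place of $\aleph_2$, for provability from large cardinals. The main theorem of \cite{Z1} passes from $\cov(I)=\fc$ to $\non(I)\leq\aleph_3$. Shelah and Zapletal \cite{SZ} improved this bound to $\aleph_2$, which is also what Theorem~\ref{equi} gives for $\fx=\fc$, and they treated the homogeneity numbers $\mathfrak{hm}_n$. The approach is developed further in \cite{Z2, Z3}. It fixes an invariant on one side of the inequality and analyzes the iteration of a definable proper forcing attached to it. In the theorems above both sides are arbitrary, and no such forcing needs to exist.

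The closest precedent for the proofs is the work of Goldstern, Kellner, Mej\'\i a and Shelah \cite{GKMS}. They obtain Cicho\'n's maximum by intersecting a c.c.c.\ poset with chains of $\sigma$-closed elementary submodels of decreasing sizes. The use of such chains is taken from them, and stability is a weak form of their notion of a strong witness. The additional point here is that the reals in the union of a suitable chain are the reals of an inner model which contains the filtration. This works in any universe with enough good cardinals, however it was obtained.

Some restrictions of the kind found in the theorems are necessary.

\begin{example}\label{examples}
There are projective $\sigma$-ideals $I_1,I_2,I_3$ with the following properties.
\begin{enumerate}
\item $I_1$ is generated by compact sets and {\rm ZFC} $\vdash\non(I_1)=\aleph_1$, while $\cov(I_1)=\aleph_1$ is consistent with arbitrarily large continuum.
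\item {\rm ZFC} $\vdash\cov(I_2)\geq\cof(\nul)$, while $\cof(\nul)=\aleph_1$ is consistent with arbitrarily large $\non(I_2)$.
\item {\rm ZFC} $\vdash\cov(I_3)=\non(\nul)$, while for every $n$ it is consistent that $\add(\nul)>\aleph_n$ and $\non(I_3)>\cov(\nul)$.
\end{enumerate}
\end{example}

By (1), Theorem~\ref{equi} fails at $\mu=\aleph_0$, and by an arbitrarily wide margin. By (2), the additivity hypothesis of Theorem~\ref{ideals} is needed for every entry of Cicho\'n's diagram. By (3), the star in that theorem cannot always be omitted. Two questions remain.

\begin{question}
Can the star be omitted in Theorem~\ref{equi}? Can ``good'' be replaced with ``regular uncountable'' in Theorem~\ref{reversal}?
\end{question}

\begin{question}
Do the theorems hold for provability from an arbitrary large cardinal axiom?
\end{question}

The inner models below satisfy the same projective sentences as $V$. Therefore any collection of projective sentences, such as projective determinacy, may be added to ZFC throughout Theorems \ref{principle}, \ref{equi} and \ref{ideals}. However, the models need not retain the large cardinals of $V$.

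Unexplained notation is that of \cite{J}. The reals are $\R=2^\omega$, and $\ctble$ and $\nul$ are the ideals of countable and of Lebesgue null sets. Section 1 contains the proofs of the theorems, and Section 2 the construction of the examples.

\section{The theorems}

A condensation argument turns a chain of elementary submodels into an inner model. In this model an invariant is small exactly when, in $V$, every set of problems of a certain size can be solved with few answers. Doing this finitely many times reverses the order.

\subsection{The inner model}

The first lemma is an easy case of Shelah's results on stationary sets of small size \cite{S1}.

\begin{lemma}\label{stationary}
Let $\mu<\lambda$ be infinite cardinals with $\cf[\lambda]^\mu\leq\lambda$ and $\cf[\lambda]^{\mu^+}\leq\lambda$. There is a family $S\subset[\lambda]^{\leq\mu}$ of size at most $\lambda$ with the following property. If $\mathfrak A$ is a structure in a countable language, $\lambda\subset\mathfrak A$, and $X\subset\mathfrak A$ has size $\mu$, then there is $K\prec\mathfrak A$ of size $\mu$ with $X\subset K$ and $K\cap\lambda\in S$.
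\end{lemma}

\begin{proof}
Take cofinal families $F\subset[\lambda]^{\leq\mu}$ and $F'\subset[\lambda]^{\leq\mu^+}$ of size at most $\lambda$, consisting of nonempty sets. For $b\in F'$ fix a surjection $g_b:\mu^+\to b$. Let
\[
S=\{a\cap g_b[\xi]:a\in F,\ b\in F',\ \xi<\mu^+\}.
\]
Given $\mathfrak A$ and $X$, build a continuous increasing chain $\langle K_\xi:\xi<\mu^+\rangle$ of elementary submodels of size $\mu$ including $X$, together with sets $a_\xi\in F$ such that $K_\xi\cap\lambda\subset a_\xi\subset K_{\xi+1}$. Let $u=\lambda\cap\bigcup_\xi K_\xi$ and choose $b\in F'$ including $u$. The sets $K_\xi\cap\lambda$ and the sets $u\cap g_b[\xi]$ form two continuous increasing chains of sets of size at most $\mu$, both with union $u$. Hence they agree at some $\xi$. Then
\[
K_\xi\cap\lambda\subset a_\xi\cap g_b[\xi]\subset u\cap g_b[\xi]=K_\xi\cap\lambda,
\]
and $K=K_\xi$ works.
\end{proof}

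Now let $\sigma\leq\theta\leq\lambda$ be uncountable cardinals such that $\sigma$ and $\theta$ are regular and
\begin{equation}\tag{$\dagger$}
\cf[\lambda]^\mu\leq\lambda\quad\text{for all infinite }\mu\leq\sigma.
\end{equation}
Fix a large regular $\chi$ and a wellordering $\lhd$ of $H(\chi)$. By recursion on $\alpha<\theta$ choose $M_\alpha\prec\langle H(\chi),\in,\lhd\rangle$ of size $\lambda$, with $\lambda+1\subset M_\alpha$ and $\langle M_\beta:\beta<\alpha\rangle\in M_\alpha$. An element of $M_\alpha$ of size at most $\lambda$ is a subset of $M_\alpha$, so the models increase. Put $M=\bigcup_{\alpha<\theta}M_\alpha$ and $Z_\alpha=H(\sigma)\cap M_\alpha$.

\begin{lemma}\label{model}
There is an inner model $N$ of ZFC such that
\begin{enumerate}
\item $H(\lambda^+)\cap M\subset N$;
\item $N$ has the same cardinals $\leq\lambda$ as $V$, and every good cardinal $\leq\lambda$ is good in $N$;
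\item $H(\sigma)^N=H(\sigma)\cap M\prec H(\sigma)$;
\item $\langle Z_\alpha:\alpha<\theta\rangle\in N$ and $N\models|H(\sigma)|\leq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_\alpha$ be the $\lhd$-least surjection of $\lambda$ onto $\mathcal P(\lambda)\cap M_\alpha$. Put
\[
E=\{\langle\alpha,\xi,\gamma\rangle:\alpha<\theta,\ \xi<\lambda,\ \gamma\in e_\alpha(\xi)\},\qquad N=L[E].
\]
The set $E_\alpha=E\cap(\alpha\times\lambda\times\lambda)$ is definable from $\langle M_\beta:\beta<\alpha\rangle$ and $\lambda$, so it belongs to $M_\alpha$.

Every element of $H(\lambda^+)\cap M$ is coded by a subset of $\lambda$ lying in $M$. Such subsets are in $N$ and the decoding is absolute, which gives (1). The model $M_0$ contains a bijection between each ordinal $\leq\lambda$ and its cardinality. It also contains enumerations of cofinal families witnessing the goodness of each good cardinal $\leq\lambda$. Thus (2) follows from (1).

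For (3), the inclusion $H(\sigma)\cap M\subset H(\sigma)^N$ follows from (1), and $H(\sigma)\cap M\prec H(\sigma)$ because $\sigma\in M\prec H(\chi)$. It remains to show that if $\mu<\sigma$ is an infinite cardinal and $r\subset\mu$ is in $N$, then $r\in M$.

By $(\dagger)$ the construction in Lemma~\ref{stationary} applies to $\mu$ and $\lambda$. Making the $\lhd$-least choices in it gives a family $S\in M_0$, and so $S\subset M_0$. Take a regular $\zeta>\lambda$ with $r\in L_\zeta[E]$. There is $K\prec\langle L_\zeta[E],\in,E\rangle$ of size $\mu$ such that $\mu\cup\{\mu,r\}\subset K$ and
\[
a=K\cap\lambda\in S\subset M_0.
\]
Let $\pi$ be the transitive collapse of $K$. By condensation its range is $L_\eta[\bar E]$, where $\eta<\mu^+\leq\lambda$ and $\bar E=\pi[E\cap K]$. Also $\pi(r)=r$.

Since $\theta$ is regular and $\mu<\theta$, there is $\alpha<\theta$ with $a\cap\theta\subset\alpha$. Then $E\cap K=E_\alpha\cap a^3\in M_\alpha$. On this set $\pi$ acts coordinatewise by the order isomorphism of $a$ with its ordertype, which is in $M_0$. Therefore $\bar E\in M_\alpha$. So $L_\eta[\bar E]$ is an element of $M_\alpha$ of size $\mu$, hence a subset of $M_\alpha$, and $r\in M_\alpha$. This proves (3).

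Finally, $Z_\alpha$ consists of the sets coded by those $e_\alpha(\xi)$ which are bounded subsets of $\sigma$. This definition can be carried out in $L[E]$ uniformly in $\alpha$. By (3) it also provides a map in $N$ from a subset of $\theta\times\lambda$ onto $H(\sigma)^N$. This proves (4).
\end{proof}

\subsection{The invariants in the inner model}

It costs nothing to work with relations on $H(\sigma)$, so that the results of this subsection apply to generalized Baire spaces as well.

\begin{definition}
An \emph{$H(\sigma)$-relation} $A$ consists of a set of problems, a set of answers and a relation between them, all definable over $\langle H(\sigma),\in\rangle$ from ordinals below $\sigma$. A set $D$ \emph{solves} a set $W$ of problems if each member of $W$ has a solution in $D$. The statement $A(\nu,\mu)$ says that every set of at most $\nu$ problems is solved by a set of at most $\mu$ answers. The statement $A(\infty,\mu)$ says that $\|A\|\leq\mu$.
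\end{definition}

By Lemma~\ref{model}(3), the definition of $A$ evaluated in $N$ gives the restriction of $A$ to $N$.

\begin{lemma}\label{step}
Let $N$ be the model of Lemma~\ref{model}, let $A$ be an $H(\sigma)$-relation, and let $\mu,\nu\leq\lambda$ be infinite cardinals.
\begin{enumerate}
\item Suppose that $\theta\leq\mu$, and that either $\lambda$ is good or $\nu=\lambda$. Then $A(\nu,\mu)$ holds in $N$ if and only if it holds in $V$.
\item Suppose that $\mu<\theta$ and $\lambda$ is good. Then $A(\infty,\mu)$ holds in $N$ if and only if it holds in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{model}, every subset of $H(\sigma)$ which lies in $M$ and has size at most $\lambda$ belongs to $N$. Also, $N$ computes correctly the sizes of its subsets of $H(\sigma)$. We need one more observation. If $\cf[\lambda]^\nu\leq\lambda$, then every subset of $Z_\alpha$ of size at most $\nu$ is included in one of size at most $\nu$ which lies in $M$. Indeed, $M_{\alpha+1}$ contains a cofinal subset of $[Z_\alpha]^{\leq\nu}$ of size at most $\lambda$, and therefore includes it.

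(1) If $A(\nu,\mu)$ fails in $V$, there is a counterexample in $M_0$. It belongs to $N$ and is a counterexample there.

Suppose that $A(\nu,\mu)$ holds in $V$, and let $W\in N$ be a set of at most $\nu$ problems. For each $\alpha<\theta$ the set $W\cap Z_\alpha$ is included in a set of at most $\nu$ problems lying in $M$. By elementarity the latter is solved by a set of at most $\mu$ answers lying in $M$, and hence in $N$. Now $\langle W\cap Z_\alpha:\alpha<\theta\rangle$ is a sequence in $N$ with union $W$. By the axiom of choice in $N$, the set $W$ is solved there by at most $\theta\cdot\mu=\mu$ answers.

(2) If $\|A\|\leq\mu$ in $V$, there is a witness in $M_0$, and it is a witness in $N$. Suppose that $\|A\|>\mu$ in $V$, and let $D\in N$ be a set of at most $\mu$ answers. As $\mu<\theta$, it is included in some $Z_\alpha$, and so in some $D'\in M$ of size at most $\mu$. By elementarity some problem in $M$ has no solution in $D'$. This problem belongs to $N$.
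\end{proof}

\begin{theorem}\label{staircase}
Let $\sigma\leq\theta_1<\dots<\theta_k\leq\lambda_k\leq\dots\leq\lambda_1$ be regular uncountable cardinals, with all $\lambda_i$ good. For an infinite cardinal $\mu\leq\lambda_k$ let $\lambda(\mu)=\lambda_i$, where $i$ is greatest with $\theta_i\leq\mu$, and let $\lambda(\mu)=\infty$ if $\mu<\theta_1$. There is an inner model $N$ of ZFC with the same cardinals $\leq\lambda_k$, such that $H(\sigma)^N\prec H(\sigma)$, $N\models|H(\sigma)|\leq\lambda_k$, and for every $H(\sigma)$-relation $A$ and every infinite $\mu\leq\lambda_k$,
\[
N\models\|A\|\leq\mu\quad\Longleftrightarrow\quad V\models A(\lambda(\mu),\mu).
\]
\end{theorem}

\begin{proof}
Let $N_0=V$. Obtain $N_i$ by applying Lemma~\ref{model} inside $N_{i-1}$ to the cardinals $\sigma,\theta_i,\lambda_i$. By clause (2) of that lemma, $\lambda_i$ is still good in $N_{i-1}$. Let $N=N_k$. Only the displayed equivalence requires an argument.

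If $\mu<\theta_1$, then $\|A\|\leq\mu$ has the same truth value in all the models, by Lemma~\ref{step}(2). Otherwise let $i$ be greatest with $\theta_i\leq\mu$. By Lemma~\ref{step}(1), the statement $A(\lambda_i,\mu)$ has the same truth value in $N_0,\dots,N_i$. In $N_i$ there are at most $\lambda_i$ problems, so there it is equivalent to $\|A\|\leq\mu$. By Lemma~\ref{step}(2), this last statement has the same truth value in $N_i,\dots,N_k$.
\end{proof}

\subsection{The proofs of Theorems \ref{principle}, \ref{reversal} and \ref{equi}}

Let $\fx=\|A\|$ be a projective invariant. Unwinding the definition of the dual relation gives two facts:
\begin{enumerate}
\item[(a)] any fewer than $\fx^\perp$ problems of $A$ have a common solution;
\item[(b)] $A(\nu,\mu)$ holds if and only if $\nu<\fx^\perp_\mu$.
\end{enumerate}
Every problem has a solution, so $A(\mu,\mu)$ holds and $\fx^\perp_\mu>\mu$. The same facts hold with $A^\perp$ in place of $A$. In particular, a $\mu$-stable invariant is greater than $\mu$. It is also $\rho$-stable for each infinite $\rho\leq\mu$, since $\fx\leq\fx_\rho\leq\fx_\mu$.

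\begin{proof}[Proof of Theorem~\ref{reversal}]
By stability, $\theta_k<\kappa_k$. Apply Theorem~\ref{staircase} with $\sigma=\theta_1$, with $\lambda_i=\kappa_{i+1}$ for $i<k$, and with $\lambda_k=\theta_k$. Let $\fx=\|A\|$ be one of the given invariants, say $\fx=\kappa_i$, and let $B=A^\perp$.

For infinite $\rho<\theta_1$ consider the $H(\sigma)$-relation $B_\rho$ whose problems are sets of at most $\rho$ problems of $B$, a solution being a common solution. Its norm is $\fx^\perp_\rho$, both in $V$ and in $N$. Since $\rho\cdot\lambda_i<\kappa_i$, by (a) any $\lambda_i$ problems of $B_\rho$ have a common solution in $V$. So $B_\rho(\lambda_i,\theta_i)$ holds in $V$, and $N\models\fx^\perp_\rho\leq\theta_i$.

If $\mu<\theta_i$ is infinite, then $\lambda(\mu)\geq\kappa_i=\fx_\mu$. By (b), $B(\lambda(\mu),\mu)$ fails in $V$, and so $N\models\fx^\perp>\mu$. Altogether
\[
N\models\theta_i\leq\fx^\perp\leq\fx^\perp_\rho\leq\theta_i.
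\]
Finally, in $N$ the continuum is at most $\lambda_k=\theta_k$, and some invariant equals $\theta_k$.
\end{proof}

\begin{lemma}\label{additive}
Let $J$ be a projective $\sigma$-ideal with $\add(J)>\mu\geq\aleph_0$. Then $\add(J)$, $\non(J)$ and $\cof(J)$ are $\mu$-stable. Also $\cov(J)_\mu\leq\lambda$ whenever $\cov(J)\leq\lambda$ and $\cf[\lambda]^\mu\leq\lambda$.
\end{lemma}

\begin{proof}
For the first three invariants the problems are basic sets of $J$, and an answer which solves a set also solves its subsets. Any $\mu$ many problems are included in a single one, so these invariants are stable. For the last assertion take a covering of $\R$ by sets $X_\xi\in J$, $\xi<\lambda$, and a cofinal family $F\subset[\lambda]^{\leq\mu}$ of size at most $\lambda$. The sets $\bigcup_{\xi\in a}X_\xi$, $a\in F$, are in $J$, and any $\mu$ many reals lie in one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principle}]
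Suppose that $T_m\vdash\phi$ and that $l$ invariants occur in $\phi$. We show that $T_{m+l}\vdash\phi^\perp$. This suffices, since $\phi^{\perp\perp}=\phi$.

Argue in $T_{m+l}$. The invariants occurring in $\phi^\perp$ take $k\leq l$ distinct values, all of them good. By Lemma~\ref{additive} they are $\aleph_{m+k}$-stable. Let $N$ be given by Theorem~\ref{reversal} with $\theta_i=\aleph_{m+i}$. Then $N\models\fc=\aleph_{m+k}$. For a projective $\sigma$-ideal $J$, the statement $\add(J)>\aleph_m$ is first order over $H(\aleph_{m+1})$, so it passes from $V$ to $N$. Thus $N$ satisfies $T_m$, and therefore $\phi$. An inequality $\fx\leq\fy$ occurring in $\phi$ holds in $N$ exactly when $\fy^\perp\leq\fx^\perp$ holds in $V$. So $\phi^\perp$ holds in $V$.
\end{proof}

The same proof gives three variants of the theorem.
\begin{itemize}
\item The axiom $\fc<\aleph_\omega$ can be replaced with the assumption that the invariants occurring in the statement to be proved have good values.
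\item The axiom $\mathrm{MA}_{\aleph_n}$ can be added to $T_n$, because it is first order over $H(\aleph_{n+1})$.
\item The invariants can be arbitrary projective invariants, if the additivity axiom is replaced with $\aleph_n$-stability of those occurring in the statement to be proved. The last clause of Theorem~\ref{reversal} supplies the stability needed in $N$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{equi}]
Let $\fx=\|A\|$ and $\fy=\|B\|$. Assume (1) and argue in ZFC. Suppose that for some uncountable $\mu$ the cardinal $\lambda=(\fx^\perp_\mu)^*$ is less than $\fy^\perp_\mu$. Then $\mu<\lambda$, and by (b), $B(\lambda,\mu)$ holds while $A(\lambda,\mu)$ fails. We have $\cf[\lambda]^{\aleph_1}\leq\lambda$. Since $\cf[\aleph_1]^{\aleph_0}=\aleph_1$, it follows that $\cf[\lambda]^{\aleph_0}\leq\lambda$ as well. Hence Lemma~\ref{model} applies with $\sigma=\theta=\aleph_1$. By Lemma~\ref{step}(1) with $\nu=\lambda$, in the resulting model $N$ the statement $B(\lambda,\mu)$ still holds and $A(\lambda,\mu)$ still fails. As $N\models\fc\leq\lambda$, we get $N\models\fy\leq\mu<\fx$. This contradicts (1), since $N$ satisfies ZFC.

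Assume (2), argue in ZFC, and let $\mu=\fy$. By (b), $\fy^\perp_\mu=\infty$. So $\fx^\perp_\mu=\infty$, which by (b) means that $\fx\leq\mu$.
\end{proof}

\subsection{The proof of Theorem \ref{ideals}}

Suppose that ZFC $\vdash\fx\leq\fy$, and argue in ZFC with $\add(J)>\aleph_1$. By Lemma~\ref{additive}, $\fx^\perp_{\aleph_1}\leq(\fx^\perp)^*$. Theorem~\ref{equi} then gives
\[
\fy^\perp\leq\fy^\perp_{\aleph_1}\leq(\fx^\perp_{\aleph_1})^*\leq(\fx^\perp)^*.
\]

It remains to remove the star when $\fx=\cof(J)$. Let $\kappa=\add(J)$, a regular cardinal. If $\kappa<\aleph_\omega$ then $\kappa^*=\kappa$, so assume $\kappa>\aleph_\omega$. As in \cite{Z1}, approachability is used to shorten a chain of length $\kappa$.

\begin{fact}[Shelah \cite{S1}; see also \cite{E}]
Let $\kappa>\aleph_\omega$ be regular. There are a sequence $\langle a_\eta:\eta<\kappa\rangle$ and a stationary set $S\subset\kappa$ such that for every $\delta\in S$ there is an increasing cofinal map $c_\delta:\omega_2\to\delta$ whose proper initial segments all belong to $\{a_\eta:\eta<\delta\}$.
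\end{fact}

Let $P$ be the set of all proper initial segments of the maps $c_\delta$, so that $|P|\leq\kappa$. Choose reals $x_\gamma$, $\gamma<\kappa$, such that the basic sets $U_{x_\gamma}$ of $J$ increase and their union is not in $J$. A set in $J$ includes only boundedly many of them. For $\omega_1\leq i<\omega_2$ fix a closed unbounded set $C_i\subset[i]^{\aleph_0}$ of size $\aleph_1$.

Let $\fy=\|B\|$ and suppose towards a contradiction that $\fy^\perp>\kappa$. We define reals $y_\alpha$, sets of reals $Z_{\alpha,s}$ and surjections $r_{\alpha,s}:\omega_1\to Z_{\alpha,s}$, for $\alpha<\omega_1$ and $s\in P$. The recursion is on $\alpha$, and for fixed $\alpha$ on the length of $s$. If $s$ has length $i$, the earlier stages determine the set
\[
E_{\alpha,s}=\{\langle\beta,j,\xi,n\rangle\in\alpha\times i\times\omega_1\times\omega:r_{\beta,s\rest j}(\xi)(n)=1\}.
\]
Let $Z_{\alpha,s}$ be a set of at most $\aleph_1$ reals which forms an elementary submodel of second order arithmetic and contains
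\begin{enumerate}
\item the reals $x_{s(j)}$ for $j<i$ and $y_\beta$ for $\beta<\alpha$;
\item all members of $Z_{\beta,s\rest j}$, for $\beta\leq\alpha$ and $j\leq i$ with $\langle\beta,j\rangle\neq\langle\alpha,i\rangle$;
\item if $i\geq\omega_1$, all reals in $L_{\omega_1}[\bar E]$, whenever $a\in C_i$ and $\bar E$ is the image of $E_{\alpha,s}\cap a^4$ under the transitive collapse of $a$.
\end{enumerate}
These clauses list at most $\aleph_1$ reals. When all $s$ have been handled, use (a) to find a common $B$-solution $y_\alpha$ for the at most $\kappa$ reals in $\bigcup_{s\in P}Z_{\alpha,s}$.

For $s\in P$ the set $Z_s=\bigcup_{\alpha<\omega_1}Z_{\alpha,s}$ has size at most $\aleph_1$. So there is $f(s)<\kappa$ such that $U_{x_{f(s)}}\not\subset U_z$ for all $z\in Z_s$. By stationarity there is $\delta\in S$ such that $f(a_\eta)<\delta$ whenever $\eta<\delta$ and $a_\eta\in P$. Put $c=c_\delta$, so that $f(c\rest i)<\delta$ for all $i<\omega_2$. Let
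\[
E=\bigcup_{\alpha<\omega_1,\ i<\omega_2}E_{\alpha,c\rest i},\qquad Z=\bigcup_{i<\omega_2}Z_{c\rest i},\qquad N=L[E].
\]

The reals of $N$ are exactly the members of $Z$. Clearly $Z\subset N$. Conversely, let $t$ be a real in $L_\zeta[E]$, where $\zeta>\omega_2$ is regular. Choose $K\prec\langle L_\zeta[E],\in,E\rangle$ of size $\aleph_1$ such that $t\in K$ and $i=K\cap\omega_2$ is an uncountable ordinal. Then choose a countable $K'\prec K$ such that $t\in K'$ and $a=K'\cap\omega_2\in C_i$. If $\alpha<\omega_1$ is above all members of $a\cap\omega_1$, then $E\cap K'=E_{\alpha,c\rest i}\cap a^4$. By condensation and (3), $t\in Z_{\alpha,c\rest i}$.

By (2), $Z$ is a directed union of elementary submodels of second order arithmetic. So projective statements are absolute between $N$ and $V$. The set $Z_\emptyset$ contains every $y_\alpha$, and so it solves all $B$-problems in $N$. It belongs to $N$ and has size at most $\omega_1^V$ there. Thus $\fy^N\leq\omega_1^V$.

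On the other hand, let $D\in N$ be a set of at most $\omega_1^V$ reals. Then $D\subset Z_{c\rest i}$ for some $i<\omega_2$. Choose $j<\omega_2$ with $c(j)\geq f(c\rest i)$. The real $x_{c(j)}$ is in $N$, and the set it codes is not included in $U_z$ for any $z\in D$. Thus $\cof(J)^N>\omega_1^V$. So $N\models\fy<\cof(J)$, contradicting the provability of $\cof(J)\leq\fy$. \qed

\section{The examples}

For the first example, view a real $y$ as a sequence of reals $(y)_n$, its columns. Let $G$ be the graph joining two distinct reals if one is a column of the other. Let $I_1$ be the $\sigma$-ideal generated by the compact $G$-independent sets. Ideals of this form are studied, for closed graphs, in \cite{AZ}.

By recursion choose distinct reals $y_\alpha$, $\alpha<\omega_1$, each having all earlier ones among its columns. They form a clique, and a set in $I_1$ contains only countably many of them. So $I_1$ is proper and $\non(I_1)=\aleph_1$.

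To make the covering number small we use Fodor's theorem \cite{F}: if $h$ assigns a countable subset of a set $X$ to each point of $X$, then $X$ is a union of $\aleph_1$ sets $Y$ such that $x\notin h(y)$ for distinct $x,y\in Y$. It shows that $\R$ is a union of $\aleph_1$ independent sets.

For an independent set $X$ consider the standard poset $Q_X$ of pairs $\langle O,a\rangle$, where $O\subset\R$ is clopen and $a\subset X\cap O$ is finite. A stronger condition has smaller $O$ and larger $a$. Conditions with the same $O$ form a centered set, so $Q_X$ is $\sigma$-centered. Let $G_k$ be the set of pairs of reals which differ below $k$ and such that one is among the first $k$ columns of the other. Each $G_k$ is closed and $G=\bigcup_kG_k$. If $\langle O,a\rangle$ is a condition, then $a^2$ misses $G_k$, so $O$ can be shrunk around $a$ until $O^2$ misses $G_k$. Hence the intersection of the sets $O$ in the generic filter is a compact independent set. By density, the finite support product of $\omega$ copies of $Q_X$ covers $X$ with countably many such sets.

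A finite support product over $\aleph_1$ independent sets $X$ therefore covers all ground model reals with $\aleph_1$ compact independent sets. This product is c.c.c.\ and has size at most $\fc$. Iterate it $\omega_1$ times with finite support. The value of the continuum is unchanged, and every real appears at a countable stage. So $\cov(I_1)=\aleph_1$ in the extension, which proves Example~\ref{examples}(1). Taking unions of initial segments of the covering family, we also get $\cov(I_1)_{\aleph_0}=\aleph_1$. Thus $\fx=\non(I_1)$ and $\fy=\non(\ctble)$ show that Theorem~\ref{equi} fails at $\mu=\aleph_0$.

For the other two examples, let $J$ be a projective $\sigma$-ideal with base $\{U_y:y\in\R\}$. Let $J'$ be the $\sigma$-ideal generated by the sets $S_x=\{y:x\notin U_y\}$, $x\in\R$. It is projective, it contains the singletons because $J$ is proper, and it is proper because $J$ contains the countable sets. The sets $S_x$, $x\in X$, cover $\R$ exactly when $X\notin J$, so $\cov(J')=\non(J)$. If $Y\notin J'$ then the sets $U_y$, $y\in Y$, cover $\R$, so $\non(J')\geq\cov(J)$.

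Let $\psi$ be the projective sentence ``every Borel null set is included in a Borel null set coded in $L$''. Define $I_2$ to be $\ctble'$ if $\psi$ holds and $\ctble$ otherwise. In the first case $\cof(\nul)=\aleph_1$, and in the second $\cov(I_2)=\fc$. So ZFC proves $\cov(I_2)\geq\cof(\nul)$. A countable support product of Sacks forcing has the Sacks property, and therefore every null set in its extension is included in one coded in the ground model \cite{BJ}. Forcing with a large such product over $L$ gives a model of $\psi$ in which $\non(I_2)=\fc$ is as large as desired. This proves Example~\ref{examples}(2).

Finally let $I_3=\nul'$, so that $\cov(I_3)=\non(\nul)$. Shelah \cite{S2} proved that for every $n$ it is consistent that $\mathrm{MA}_{\aleph_n}$ holds and $\cov(\nul)=\aleph_\omega$. In such a model $\add(\nul)>\aleph_n$ and $\non(I_3)\geq\aleph_\omega$. The uniformity of a $\sigma$-ideal has uncountable cofinality, so $\non(I_3)>\aleph_\omega$. This proves Example~\ref{examples}(3).

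\end{document}
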